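\documentclass[preprint,amsmath,amssymb,aps]{revtex4}
\newcommand{\Array}[2]{\left(\begin{array}{#1}#2\end{array}\right)}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{Distance to CP conservation for nearly degenerate quark masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much CP violation remains when quark masses approach degeneracy, measuring it by the distance $D$ from the mass matrices to the nearest CP conserving pair. The modulus of Jarlskog's determinant is, up to a constant, a product of six singular values. We prove that the smallest one, $\sigma$, obeys $0.866\ldots\le D/\sigma\le1.0708\ldots$ for all masses and mixings, and that both constants are optimal. Exact formulas for $D$ follow in the degenerate limit and in the hierarchy limit. They show that the degenerate symmetry does not itself violate CP, but fixes the rate at which CP violation returns when the masses split. We also find the largest Jarlskog invariant allowed by the minimal flavor structure in the hierarchy limit. With the measured CKM moduli, that limit falls short of experiment by a factor of three.
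\end{abstract}

\maketitle

\section{Motivation}
The gauge interactions of the standard model (SM) treat the three families alike, and all differences between them come from the Yukawa couplings. Quark masses of either charge are strongly ordered,
\begin{equation*}
m_1^q\ll m_2^q\ll m_3^q,\qquad q=u,d,
\end{equation*}
so the two light families are almost degenerate on the scale of the third. Jarlskog's criterion \cite{Jarlskog,BBG} says that CP is conserved when two masses of equal charge coincide. Yet the measured CKM phase is about $65^\circ$ \cite{PDG}.

Ref.~\cite{Zhang2024} approached this contrast through the $SU(2)$ symmetry of a degenerate pair. It computed the Jarlskog invariant that this symmetry produces from a real mixing matrix, and argued that CP violation may survive degeneracy. Its example was the minimal flavor structure \cite{ZhangJPG,XuEPL}, and the argument was taken up again in \cite{Flat2025}.

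What is missing is a quantitative relation between mass splitting and CP violation. The usual measures are the Jarlskog invariant, which ignores the masses, and normalized polynomial invariants \cite{Jarlskog,Aguilar}. In matrix analysis, CP conservation appears as unitary equivalence to a complex symmetric matrix, for which exact tests are known \cite{Tener,GPT}. To our knowledge, none of these works estimates how far a given pair of mass matrices is from CP conservation.

In this paper we give such an estimate, with optimal constants. After recalling Jarlskog's criterion, we state it in Sec.~\ref{sec.dist}, together with a closed formula in masses and mixings. In Sec.~\ref{sec.sym} we give the full range of the invariant generated by the degenerate symmetry and identify its physical meaning. Sec.~\ref{sec.MFS} treats the minimal flavor structure, and Sec.~\ref{sec.sum} is a summary. The longer proofs are in the appendices.

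\section{Quark Mixing near Degeneracy}
\label{sec.dist}
Let $A$ and $B$ be Hermitian $3\times3$ matrices for the up and down sectors, with eigenvalues $a_i$ and $b_i$. We have in mind $A=(M^uM^{u\dag})^{1/2}$ and $B=(M^dM^{d\dag})^{1/2}$, whose eigenvalues are the quark masses. All results hold for any Hermitian pair, including the squared mass matrices. In the up-type mass basis, $A=\diag(a_i)$ and $B=V\diag(b_i)V^\dag$, where $V$ is the CKM matrix. Jarlskog's formula \cite{Jarlskog} reads
\begin{equation}
\big|\det[A,B]\big|=2\,|J\Delta_A\Delta_B|,\qquad J=\im(V_{11}V_{22}V_{12}^*V_{21}^*),
\label{eq.J}
\end{equation}
with $\Delta_A=\prod_{i<j}(a_j-a_i)$ and likewise for $B$. The weak interactions conserve CP when $A$ and $B$ are real in some weak basis. We do not consider the strong CP phase.

With $\|X\|^2={\rm tr}X^\dag X$, we define
\begin{equation}
D^2=\min_{(A',B')}\Big(\|A-A'\|^2+\|B-B'\|^2\Big)
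=\min_{U\in U(3)}\Big(\|\im U^\dag AU\|^2+\|\im U^\dag BU\|^2\Big).
\label{eq.D}
\end{equation}
The first minimum runs over CP conserving Hermitian pairs, and imaginary parts are taken entry by entry. Thus $D$ is the smallest change of the mass matrices that restores CP.

Any CP-odd weak-basis invariant $F(A,B)$ vanishes on CP conserving pairs. If its Lipschitz constant is $\ell$, it therefore obeys $|F|\le\ell D$. This cannot be improved, because $D\,{\rm sign}(\im\det[A,B])$, a signed distance, is such an invariant with $\ell=1$.

Working with Hermitian matrices loses little. If $D_M$ is the same distance for the complex matrices $M^u,M^d$, then $D/\sqrt2\le D_M\le D$. The upper bound follows by changing only the Hermitian factor in the polar decomposition. The lower bound is the inequality $\|(XX^\dag)^{1/2}-(YY^\dag)^{1/2}\|\le\sqrt2\|X-Y\|$ of \cite{AY}.

To estimate $D$, consider the linear map
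\begin{equation}
LS=(AS-SA^*,\;BS-SB^*)
\end{equation}
on complex symmetric matrices $S$, where $*$ is complex conjugation. Both components of $LS$ are antisymmetric, so $L$ is a $6\times6$ matrix. Its singular values are weak-basis invariants, since $S$ can be transformed as $U^\dag SU^*$. Appendix~\ref{app.det} shows that their product is
\begin{equation}
|\det L|=2\sqrt2\,\big|\det[A,B]\big| .
\label{eq.detL}
\end{equation}
Let $\sigma=\min_{S\ne0}\|LS\|/\|S\|$ be the smallest of them. Our main result is that, \emph{for every Hermitian pair, degenerate or not,}
\begin{equation}
\boxed{\ \frac{\sqrt3}{2}\,\sigma\ \le\ D\ \le\ \kappa\,\sigma\ }
\label{eq.main}
\end{equation}
\emph{where}
\begin{equation}
2\kappa^2=\max_{0\le r\le1}\Big[r^2+\big(r+\sqrt{1-r}\,\big)^2\Big],\qquad \kappa=1.0708\ldots,
\label{eq.kappa}
\end{equation}
\emph{and neither constant can be improved.} The maximum is reached at $r=1-u^2$, where $u=0.2834\ldots$ solves $4u^3-3u^2-3u+1=0$.

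The lower bound is immediate. By Takagi's factorization \cite{HJ}, every complex symmetric matrix equals $U\diag(t_i)U^T$ with $U$ unitary and $t_i\ge0$. The symmetric unitary matrices are thus $S=UU^T$, and for them $AS-SA^*=2iU(\im U^\dag AU)U^T$. Hence
\begin{equation}
4D^2=\min_{S=S^T,\ S^\dag S=1}\|LS\|^2\ \ge\ 3\sigma^2 .
\label{eq.DS}
\end{equation}
The upper bound is harder, because the matrix that attains $\sigma$ can be far from unitary and even singular. It is proved in Appendix~\ref{app.upper}. The optimality of both constants is proved in Appendix~\ref{app.limits}.

Eqs.~(\ref{eq.detL}) and (\ref{eq.main}) contain Jarlskog's criterion as the case $\sigma=0$. They also show what it omits. Up to five of the six factors in the determinant are unrelated to the size of $D$, while the smallest factor alone fixes $D$ to within $\pm11\%$.

A coarser formula needs no diagonalization. For $\det[A,B]\ne0$, write each matrix in the mass basis of the other,
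\begin{equation*}
B_{ij}=\sum_kb_kV_{ik}V_{jk}^*,\qquad A_{ij}=\sum_ka_kV_{ki}^*V_{kj},
\end{equation*}
and put
\begin{equation}
\Omega=\Omega_A+\Omega_B,\qquad
\Omega_X=\frac{|X_{12}X_{23}|^2+|X_{23}X_{31}|^2+|X_{31}X_{12}|^2}{J^2\Delta_X^2}.
\label{eq.Omega}
\end{equation}
Appendix~\ref{app.det} shows that
\begin{equation}
\frac{2}{\Omega}\le D^2\le\frac{\pi^2}{\Omega}.
\label{eq.closed}
\end{equation}
The left side becomes exact, $D^2\Omega\to2$, on approaching any CP conserving pair with no common eigenvector (Appendix~\ref{app.limits}).

As an illustration, take the central CKM values of \cite{PDG} and the masses at $M_Z$ of \cite{HZ}. They give $|B_{12}|\approx11$~MeV, $|B_{31}|\approx10$~MeV, $|B_{23}|\approx117$~MeV and $|\arg(B_{12}B_{23}B_{31})|\approx1.15$, while $\Omega_A$ is about $2\%$ of $\Omega_B$. The lower bound in Eq.~(\ref{eq.closed}) and the upper bound in Eq.~(\ref{eq.rephase}) then give
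\begin{equation}
9~{\rm MeV}<D<13~{\rm MeV}.
\end{equation}

\section{Role of the Degenerate Symmetry}
\label{sec.sym}
When the first two families are degenerate, their mass eigenstates are fixed only up to $SU(2)$ transformations $G^u$ and $G^d$, which act as $V\to G^uVG^{d\dag}$. Their effect is easy to read from the parametrization of Fritzsch and Xing \cite{FX}. Up to rephasing,
\begin{equation}
V=R(\theta_u)\,K\,R(\theta_d)^T,\quad
K=\Array{ccc}{e^{-i\varphi}&0&0\\0&c&s\\0&-s&c},\quad
R(\theta)=\Array{ccc}{\cos\theta&\sin\theta&0\\-\sin\theta&\cos\theta&0\\0&0&1},
\label{eq.FX}
\end{equation}
with $c=|V_{33}|$, $s=\sqrt{1-c^2}$ and $0\le\theta_u,\theta_d\le\pi/2$. In these variables
\begin{equation}
|J|=\tfrac14\,cs^2\sin2\theta_u\sin2\theta_d\,|\sin\varphi| .
\end{equation}

The factor $R(\theta_u)\diag(e^{-i\varphi},1,1)$ acts only on the first two families. So $G^u$ can give $\theta_u$ and $\varphi$ any values, while it leaves the third row of $V$ unchanged. Starting from any $V$, real or not, the values of $J$ that can be reached are exactly
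\begin{eqnarray}
|J|&\le&J_u\equiv\tfrac12|V_{31}V_{32}V_{33}|\qquad\mbox{with $G^u$ alone,}
\label{eq.Ju}\\
|J|&\le&\tfrac14|V_{33}|\big(1-|V_{33}|^2\big)\qquad\mbox{with $G^u$ and $G^d$.}
\label{eq.Jud}
\end{eqnarray}
These are direct consequences of \cite{FX}. They replace the condition of Ref.~\cite{Zhang2024} that two of the three standard angles differ from $0$ and $\pi/2$. With both transformations, $\theta_{23}$ alone is enough. For $\theta_{23}=\pi/2$, no choice of the other two angles helps.

At exact degeneracy $G^u$ changes neither $A$ nor $B$, and Eqs.~(\ref{eq.J}), (\ref{eq.detL}) and (\ref{eq.main}) give $D=0$. A nonzero $J$ then reflects only the choice of eigenvectors, and in this respect we differ from Ref.~\cite{Zhang2024}. The choice becomes physical once a mass splitting selects it.

To see how, let $a_2\to a_1\ne a_3$, keeping $V$ and three distinct $b_i$ fixed, with $J\ne0$. Every entry of $V$ is then nonzero, so the limiting pair has no common eigenvector and $D^2\Omega\to2$. The term $\Omega_B$ is constant. For $i\ne j$ we have $A_{ij}\to(a_3-a_1)V_{3i}^*V_{3j}$, so the numerator of $\Omega_A$ tends to $4(a_3-a_1)^4J_u^2$. Therefore
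\begin{equation}
\lim_{a_2\to a_1}\frac{D}{|a_2-a_1|}=\frac{1}{\sqrt2}\,\frac{|J|}{J_u}=\frac{\sin2\theta_u\,|\sin\varphi|}{\sqrt2}.
\label{eq.slope}
\end{equation}
The position of $J$ within the range (\ref{eq.Ju}) is thus the slope with which CP violation returns. The steepest slope, $1/\sqrt2$, is reached where $G^u$ maximizes $|J|$.

The hierarchy limit can also be solved exactly. Let $a_3,b_3\to\infty$ at any relative rate, with the light masses and $V$ fixed and $0<c<1$. Put
\begin{equation*}
\alpha=\tfrac12|a_2-a_1|\sin2\theta_u,\qquad\beta=\tfrac12|b_2-b_1|\sin2\theta_d .
\end{equation*}
Appendix~\ref{app.limits} gives
\begin{equation}
D^2\ \to\ \alpha^2+\beta^2-\sqrt{(\alpha^2+\beta^2)^2-4\alpha^2\beta^2\sin^2\varphi}\,,
\label{eq.hier}
\end{equation}
and shows that the right side is an upper bound for all finite $a_3,b_3$.

This answers the question raised in Ref.~\cite{Zhang2024}. The phase $\varphi$ need not become small in the hierarchy limit, and it enters Eq.~(\ref{eq.hier}) at leading order. The suppression is carried by the light mass splittings, which set the scale of $D$. A large phase is therefore fully compatible with CP conservation at exact degeneracy.

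\section{CP Violation in the Minimal Flavor Structure}
\label{sec.MFS}
In the minimal flavor structure (MFS), both mass matrices are flat up to diagonal phases and small real corrections \cite{ZhangJPG,XuEPL}. In the hierarchy limit its mixing matrix is
\begin{equation}
V=R(\theta^u)\,S_0\Lambda S_0^T\,R(\theta^d)^T,\qquad\Lambda=\diag(e^{i\lambda_1},e^{i\lambda_2},1),
\label{eq.MFS}
\end{equation}
where $S_0$ is real orthogonal with third row $(1,1,1)/\sqrt3$. This limit has been held to account for the observed CP violation, with mass ratios giving only small corrections \cite{Zhang2024,ZhangJPG,XuEPL,Flat2025}.

The four parameters in Eq.~(\ref{eq.MFS}) do not reach all mixing matrices, however. Appendix~\ref{app.MFS} proves that, for $c^2>1/3$ and all values of the parameters,
\begin{equation}
|J|\le\tfrac18\,s^3\sqrt{9c^2-1},
\label{eq.MFS1}
\end{equation}
and that equality occurs for every such $c$. For small mixing the maximum is about $s^3/\sqrt8$, one power of $s$ below the general maximum (\ref{eq.Jud}).

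A stronger restriction holds at the measured moduli. With $q_u=|V_{13}V_{23}|$, $q_d=|V_{31}V_{32}|$ and $1/3<c^2<1$, the same appendix gives
\begin{equation}
|J|\le\frac{s}{\sqrt8}\left[q_u+q_d+\frac{4q_uq_d}{s^2\big(1-s^2/(2c^2)\big)}\right].
\label{eq.MFS2}
\end{equation}
The values $|V_{ub}|=0.00369$, $|V_{cb}|=0.0418$, $|V_{td}|=0.00857$ and $|V_{ts}|=0.0411$ \cite{PDG} give $s=0.0420$, $q_u=1.54\times10^{-4}$ and $q_d=3.52\times10^{-4}$. Hence
\begin{equation}
|J|\le9.4\times10^{-6},\qquad\mbox{whereas}\qquad J_{\rm exp}=3.08^{+0.15}_{-0.13}\times10^{-5}.
\end{equation}
The inputs are known to a few percent, so their errors cannot close this gap.

The strict hierarchy limit of the MFS therefore cannot reproduce the CKM matrix. This does not exclude the model with corrections of order $m_2^q/m_3^q$, which is the version fitted in Ref.~\cite{Zhang2024}. It shows that any successful fit depends on those corrections in an essential way.

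\section{Summary}
\label{sec.sum}
For three families, Jarlskog's criterion has an optimal quantitative form. The distance to CP conservation lies between $\sqrt3/2$ and $1.0708\ldots$ times the smallest of six singular values whose product is proportional to her determinant. The estimate is uniform in the masses, so it applies at every degeneracy. The invariant generated by the degenerate symmetry fixes the slope of this distance as the degeneracy is lifted, and the hierarchy limit is given by Eq.~(\ref{eq.hier}). In the MFS that limit obeys the sharp bound (\ref{eq.MFS1}) and is excluded by the data through Eq.~(\ref{eq.MFS2}).

\begin{appendix}
\section{Determinant and inverse of $L$}
\label{app.det}
Work in a basis where $A$ is diagonal. Use the orthonormal coordinates $S_{ii}$ and $\sqrt2S_{ij}$ for $S$, and $\sqrt2Y_{ij}$ for an antisymmetric matrix $Y$, with $(ij)=(12),(23),(31)$.

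The first component of $L$ annihilates the diagonal entries and multiplies $S_{ij}$ by $a_i-a_j$. The second component acts on $(S_{11},S_{22},S_{33})$ through
\begin{equation}
N=\sqrt2\Array{ccc}{-B_{21}&B_{12}&0\\0&-B_{32}&B_{23}\\B_{31}&0&-B_{13}},\qquad
\det N=4\sqrt2\,i\,\im(B_{12}B_{23}B_{31}).
\end{equation}
So $L$ is block triangular and $|\det L|=|\Delta_A\det N|$. From $[A,B]_{ij}=(a_i-a_j)B_{ij}$ we get $|\det[A,B]|=2|\Delta_A\,\im(B_{12}B_{23}B_{31})|$. This proves Eq.~(\ref{eq.detL}).

Now let $\det[A,B]\ne0$. Eq.~(\ref{eq.J}) gives $|\im(B_{12}B_{23}B_{31})|=|J\Delta_B|$. The matrix $L^{-1}(0,Y)$ commutes with $A$, so it is diagonal and equals $N^{-1}Y$. Each of the nine cofactors of $N$ has modulus $2|B_eB_f|$, where $e,f$ label the two remaining rows. Hence $\|N^{-1}\|^2=\frac{12}{32}\Omega_B$. The same argument in the eigenbasis of $B$ applies to $L^{-1}(Y,0)$. Adding the two contributions,
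\begin{equation}
\sum_{k=1}^6\sigma_k^{-2}=\|L^{-1}\|^2=\tfrac38\,\Omega,
\label{eq.inv}
\end{equation}
where $\sigma_k$ are the singular values of $L$. With Eq.~(\ref{eq.DS}) this gives $D^2\ge\frac34\sigma^2\ge2/\Omega$.

For the other direction, let $\Phi\in[-\pi/2,\pi/2]$ be the phase of $B_{12}B_{23}B_{31}$ modulo $\pi$, and put $\Sigma=\sum_e|B_e|^{-2}$. Then $\Omega_B=\Sigma/\sin^2\Phi$. A rephasing keeps $A$ real and gives $B_e=\pm|B_e|e^{i\phi_e}$ for any three angles with sum $\Phi$. Choosing $\phi_e=\Phi|B_e|^{-2}/\Sigma$ yields
\begin{equation}
D^2\le2\sum_e|B_e|^2\phi_e^2=\frac{2\Phi^2}{\Sigma}\le\frac{\pi^2}{2\Omega_B}.
\label{eq.rephase}
\end{equation}
The same bound holds with $\Omega_A$. One of $\Omega_A,\Omega_B$ is at least $\Omega/2$, and Eq.~(\ref{eq.closed}) follows.

\section{Proof of $D\le\kappa\sigma$}
\label{app.upper}
We construct a symmetric unitary matrix from the lowest singular vector of $L$. Dropping a unitarity constraint and restoring it afterwards is the strategy of Cheeger-type inequalities such as \cite{BSS}. The construction below is specific to two $3\times3$ matrices.

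Take $S$ with $\|LS\|=\sigma\|S\|$ and $\|S\|^2=2\kappa^2$. By Takagi's factorization there is a weak basis in which $S=\diag(t_1,t_2,t_3)$ with $t_1\ge t_2\ge t_3\ge0$. In this basis put
\begin{equation*}
x_{ij}=(\re A_{ij})^2+(\re B_{ij})^2,\qquad y_{ij}=(\im A_{ij})^2+(\im B_{ij})^2 .
\end{equation*}
Then
\begin{equation}
\kappa^2\sigma^2=\tfrac12\|LS\|^2=\sum_{i<j}\Big[(t_i-t_j)^2x_{ij}+(t_i+t_j)^2y_{ij}\Big].
\label{eq.E}
\end{equation}

\emph{Trial matrices.} Consider $T=1\oplus T'$ with
\begin{equation*}
T'=e^{i\chi}\Array{cc}{n_2+in_1&in_3\\in_3&n_2-in_1},\qquad n\in\mathbb R^3 .
\end{equation*}
For $|n|=1$, these $T'$ are all the symmetric unitary $2\times2$ matrices. For $X=A,B$ define
\begin{equation*}
z_X=(X_{12},X_{13}),\qquad\xi_X=\big(-\re X_{23},\ \im X_{23},\ \tfrac12(X_{22}-X_{33})\big).
\end{equation*}
The $(1,2)$ and $(1,3)$ entries of the antisymmetric matrix $XT-TX^*$ form the row $z_XT'-z_X^*$. Its $(2,3)$ entry is $2ie^{i\chi}\xi_X\cdot n$. For $|n|=1$, Eq.~(\ref{eq.DS}) therefore gives
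\begin{equation}
D^2\le\tfrac14\|LT\|^2=f(\chi,n)\equiv\sum_{X=A,B}\Big[|z_X|^2-\re\big(z_XT'z_X^T\big)+2(\xi_X\cdot n)^2\Big].
\label{eq.f}
\end{equation}

The inequality $D^2\le f(\chi,n)$ extends to the whole ball $|n|\le1$. Since there are only two matrices, some $n_0\ne0$ is orthogonal to both $\xi_A$ and $\xi_B$. On the line through $n$ parallel to $n_0$, the function $f$ is affine. Hence $f(\chi,n)$ is at least the smaller of its values at the points where this line meets the unit sphere.

Now take $n=\rho(\pm\sin\psi,\cos\psi,0)$ and $\chi=\mp\psi$ with $0\le\rho\le1$, so that $T'=\rho\,\diag(1,e^{\mp2i\psi})$. Averaging over the two signs gives
\begin{eqnarray}
D^2&\le&(1-\rho)x_{12}+(1+\rho)y_{12}+(1-\rho\cos2\psi)x_{13}+(1+\rho\cos2\psi)y_{13}\nonumber\\
&&+\,2\rho^2\sin^2\psi\;x_{23}+2\rho^2\cos^2\psi\;y_{23}.
\label{eq.avg}
\end{eqnarray}

\emph{Comparison of coefficients.} Write $t_2=r\cos\eta$ and $t_3=r\sin\eta$ with $0\le\eta\le\pi/4$, and choose
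\begin{equation*}
\rho=\min(1,r),\qquad\psi=\pi/4-\eta .
\end{equation*}
We show that each coefficient in Eq.~(\ref{eq.avg}) is at most the corresponding one in Eq.~(\ref{eq.E}).

For $x_{23}$ and $y_{23}$ this follows from $\rho\le r$, because $t_2-t_3=\sqrt2\,r\sin\psi$ and $t_2+t_3=\sqrt2\,r\cos\psi$. For $y_{12}$ we have $(t_1+t_2)^2\ge\sum_it_i^2=2\kappa^2\ge2\ge1+\rho$. The other three coefficients require two cases.

If $r\ge1$, then $\rho=1$ and the coefficient of $x_{12}$ vanishes. Moreover $1\mp\cos2\psi\le(t_2\mp t_3)^2\le(t_1\mp t_3)^2$, which settles $x_{13}$ and $y_{13}$.

If $r<1$, then $\rho=r$ and $\cos2\psi=\sin2\eta$. Since $t_1^2=2\kappa^2-r^2$, the definition (\ref{eq.kappa}) gives
\begin{equation*}
t_1\ge r+\sqrt{1-r}\ge1 .
\end{equation*}
For $x_{12}$ we obtain $(t_1-t_2)^2\ge(t_1-r)^2\ge1-r$. For $y_{13}$ we obtain $(t_1+t_3)^2\ge1+2t_3\ge1+r\sin2\eta$. For $x_{13}$ we use the identity
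\begin{eqnarray*}
&&\big[(t_1-t_3)^2+r\sin2\eta\big]-\big[(t_1-t_2)^2+r\big]\\
&&\qquad=(t_2-t_3)\big[2t_1-r(\cos\eta+\sin\eta)-(\cos\eta-\sin\eta)\big].
\end{eqnarray*}
The last bracket is at least $2t_1-2\cos\eta\ge0$. Together with the inequality for $x_{12}$, this gives $(t_1-t_3)^2\ge1-r\sin2\eta$.

All six inequalities hold, so $D^2\le\kappa^2\sigma^2$.

\section{Exact limits and optimality of the constants}
\label{app.limits}
\emph{Approach to a CP conserving pair.} Let CP violating pairs tend to a real pair with no common eigenvector. Such sequences exist because $\det[A,B]$ is a nonzero polynomial. At the limit, $LS=0$ means that $S$ commutes with both matrices, so $S$ is a multiple of the identity by Schur's lemma.

Thus exactly one singular value of $L$ tends to zero, and Eq.~(\ref{eq.inv}) gives $\frac38\sigma^2\Omega\to1$. The ratios of the $t_i$ of the lowest singular vector tend to $1$. Eqs.~(\ref{eq.D}) and (\ref{eq.E}) give
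\begin{equation*}
D^2\le2\sum_{i<j}y_{ij}\le\frac{t_1^2+t_2^2+t_3^2}{(t_2+t_3)^2}\,\sigma^2,
\end{equation*}
and the fraction tends to $3/4$. With Eq.~(\ref{eq.DS}) we conclude that $D/\sigma\to\sqrt3/2$ and $D^2\Omega\to2$. In particular, the lower constant in Eq.~(\ref{eq.main}) is optimal.

\emph{Large eigenvalues.} For a symmetric unitary $S$ write $X^S=SX^*S^\dag$, so that $\|XS-SX^*\|=\|X-X^S\|$. Let
\begin{equation*}
A=A_1+aP,\qquad B=B_1+bQ,
\end{equation*}
where $P,Q$ are real orthogonal projectors, possibly zero, and $A_1,B_1$ are Hermitian with $PA_1=QB_1=0$. We claim that, as $a,b\to\infty$,
\begin{equation}
4D^2\ \to\ \min_{P^S=P,\ Q^S=Q}\Big(\|A_1-A_1^S\|^2+\|B_1-B_1^S\|^2\Big).
\label{eq.stiff}
\end{equation}

By Eq.~(\ref{eq.DS}), the right side bounds $4D^2$ from above for all $a,b$. Conversely, take an optimal $S$ at each point of a sequence with $a,b\to\infty$. Since $D$ is bounded, $P-P^S=O(1/a)$ and $Q-Q^S=O(1/b)$. A subsequence therefore converges to some $S_\infty$ that fixes $P$ and $Q$. With $P_\perp=1-P$,
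\begin{equation*}
P_\perp(A-A^S)P_\perp=P_\perp(A_1-A_1^S)P_\perp-a\,P_\perp(P-P^S)^2P_\perp .
\end{equation*}
The last term is $O(1/a)$, so this block tends to $A_1-A_1^{S_\infty}$. The norm of a block is at most that of the whole matrix. The same holds for $B$, and Eq.~(\ref{eq.stiff}) follows.

\emph{The hierarchy limit.} In the basis rotated by $R(\theta_u)^T$,
\begin{equation*}
A=R(\theta_u)^T\diag(a_i)R(\theta_u),\qquad B=KR(\theta_d)^T\diag(b_i)R(\theta_d)K^\dag .
\end{equation*}
Here $P$ projects on $e_3$ and $Q$ on $(0,s,c)^T$. Since $sc\ne0$, the matrices allowed in Eq.~(\ref{eq.stiff}) are $S=\diag(e^{2i\chi},1,1)$, up to an overall phase.

The only off-diagonal element of $A_1$ is $\pm\alpha$, between $e_1$ and $e_2$. That of $B_1$ is $\pm\beta e^{-i\varphi}$, between $e_1$ and $(0,c,-s)^T$. Hence
\begin{equation*}
D^2\to\min_\chi\big[2\alpha^2\sin^2\chi+2\beta^2\sin^2(\chi+\varphi)\big]=\alpha^2+\beta^2-\big|\alpha^2+\beta^2e^{2i\varphi}\big|,
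\end{equation*}
which is Eq.~(\ref{eq.hier}).

\emph{Optimality of $\kappa$.} Let $r$ be the maximizer in Eq.~(\ref{eq.kappa}), and take
\begin{equation*}
A=\Array{ccc}{0&\sqrt{2r}&0\\\sqrt{2r}&0&1/\sqrt2\\0&1/\sqrt2&0},\qquad
B=\Array{ccc}{b&0&0\\0&0&i/\sqrt2\\0&-i/\sqrt2&0}.
\end{equation*}
Apply Eq.~(\ref{eq.stiff}) with $P=0$ and $Q=\diag(1,0,0)$. Up to a phase, the allowed matrices are the unitary trial matrices of Appendix~\ref{app.upper}. With $\rho^2=n_1^2+n_2^2$, Eq.~(\ref{eq.f}) gives, as $b\to\infty$,
\begin{equation*}
D^2\to\min_{0\le\rho\le1}\big[2r(1-\rho)+\rho^2\big]=2r-r^2 .
\end{equation*}
On the other hand, $S=\diag(r+\sqrt{1-r},\,r,\,0)$ has $\|S\|^2=2\kappa^2$. For every $b$ it gives $\frac12\|LS\|^2=2r(1-r)+r^2$, so $\kappa^2\sigma^2\le2r-r^2$. Together with the upper bound this yields $D/\sigma\to\kappa$.

\section{Bounds on $J$ in the MFS}
\label{app.MFS}
We may assume $s>0$. Remove an overall phase in Eq.~(\ref{eq.MFS}) so that $\det\Lambda=\det V=1$. Then
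\begin{equation}
s^2|J|=\big|\im(V_{13}V_{23}V_{31}V_{32}V_{33}^*)\big|.
\label{eq.five}
\end{equation}
Indeed, this product multiplied by $\det V^*$ is rephasing invariant, so Eq.~(\ref{eq.five}) can be read from Eq.~(\ref{eq.FX}). Related rephasing invariants are discussed in \cite{Yang}.

The matrix $W=S_0\Lambda S_0^T$ is symmetric and unitary. Put $\tau=W_{33}={\rm tr}\Lambda/3$ and $p=(W_{13},W_{23})^T$, so that $|\tau|=c$ and $|p|=s$. Since $\det\Lambda=1$, we have ${\rm tr}\Lambda^2=9\tau^2-6\tau^*$. Therefore
\begin{equation*}
p^Tp=(W^2)_{33}-\tau^2=2(\tau^2-\tau^*).
\end{equation*}

After a real rotation, any complex two-vector has the form $e^{i\gamma}(\mu,i\nu)^T$ with real $\mu,\nu$. Here $\mu^2+\nu^2=s^2$. Put $k=\mu\nu$ and $h=s^2/2$. Both $(V_{13},V_{23})$ and $(V_{31},V_{32})$ are real rotations of $p$, so
\begin{equation*}
V_{13}V_{23}=e^{2i\gamma}F_u,\qquad V_{31}V_{32}=e^{2i\gamma}F_d,\qquad F_q=-h\sin\omega_q+ik\cos\omega_q,
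\end{equation*}
where $\omega_q$ is $2\theta^q$ plus a constant. With $\zeta=e^{4i\gamma}\tau^*$, Eq.~(\ref{eq.five}) becomes $s^2|J|=|\im(\zeta F_uF_d)|$.

Squaring $p^Tp=e^{2i\gamma}(\mu^2-\nu^2)$ gives $e^{4i\gamma}(h^2-k^2)=(\tau^2-\tau^*)^2$. Multiply this by $\tau^*$ and take the imaginary part. Separately, take its modulus. The results are
\begin{equation}
(h^2-k^2)\,\im\zeta=-s^2\,\im\tau^3,\qquad k^2=2(\re\tau^3-w),\qquad w=\tfrac18(3c^4+6c^2-1).
\label{eq.rel}
\end{equation}
Since $|\tau^3|=c^3$, it follows that
\begin{equation}
(\im\tau^3)^2=m-wk^2-\tfrac14k^4,\qquad m=c^6-w^2=\tfrac1{64}s^6(9c^2-1).
\label{eq.m}
\end{equation}

The quantity $\im(\zeta F_uF_d)$ is a symmetric bilinear form in the unit vectors $(\sin\omega_q,\cos\omega_q)$. Its matrix has trace $(h^2-k^2)\im\zeta=-s^2\im\tau^3$ and determinant $-h^2k^2c^2$. The eigenvalue of largest modulus gives
\begin{equation}
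\max_{\theta^u,\theta^d}|J|=\tfrac12\Big[|\im\tau^3|+\sqrt{(\im\tau^3)^2+c^2k^2}\,\Big].
\label{eq.maxJ}
\end{equation}
Using $(x+y)^2\le2x^2+2y^2$ and Eq.~(\ref{eq.m}),
\begin{equation*}
J^2\le(\im\tau^3)^2+\tfrac12c^2k^2=m-\tfrac18(3c^2-1)(1+c^2)k^2-\tfrac14k^4\le m
\end{equation*}
for $c^2>1/3$. This is Eq.~(\ref{eq.MFS1}). For $\lambda_2=0$, the vector $p$ is real up to a phase, so $k=0$ and Eq.~(\ref{eq.maxJ}) equals $\sqrt m$. In this case $c^2=(5+4\cos\lambda_1)/9$ takes every value in $[1/9,1]$, so the bound is attained for every $c$ in question.

Finally, $|F_q|=q_q$ for $q=u,d$, and $|\im F_q|\le|k|$. Hence
\begin{equation}
s^2|J|\le|\im\zeta|\,q_uq_d+c|k|\,(q_u+q_d).
\label{eq.last}
\end{equation}
Eq.~(\ref{eq.rel}) gives $k^2\le2(c^3-w)=\frac14(1-c)^3(1+3c)$. Because
\begin{equation*}
(1+c)^3-2c^2(1+3c)=(1-c)(1+4c+5c^2)\ge0,
\end{equation*}
we obtain $c|k|\le s^3/\sqrt8$, and thus $h^2-k^2\ge\frac14s^4\big(1-s^2/(2c^2)\big)>0$. Eq.~(\ref{eq.m}) gives $|\im\tau^3|\le\sqrt m\le s^3/\sqrt8$, since $w>0$. The first relation in Eq.~(\ref{eq.rel}) now bounds $|\im\zeta|$, and inserting these bounds into Eq.~(\ref{eq.last}) proves Eq.~(\ref{eq.MFS2}).
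\end{appendix}

\begin{thebibliography}{99}
\bibitem{Jarlskog} C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039; Z. Phys. C 29 (1985) 491.
\bibitem{BBG} J. Bernab\'eu, G. C. Branco, M. Gronau, Phys. Lett. B 169 (1986) 243.
\bibitem{PDG} R. L. Workman et al. (Particle Data Group), Prog. Theor. Exp. Phys. 2022, 083C01.
\bibitem{Zhang2024} Y. Zhang, \emph{CP violation in the CKM mixing for degenerate quark masses}, arXiv preprint (April 2024).
\bibitem{ZhangJPG} Y. Zhang, J. Phys. G 50 (2023) 125006 [arXiv:2302.05943].
\bibitem{XuEPL} G. Xu, Y. Zhang, EPL 143 (2023) 44001 [arXiv:2304.05017].
\bibitem{Flat2025} \emph{Mass Matrix Rules and the Flat Pattern of Quarks}, arXiv:2503.06024.
\bibitem{Aguilar} J. A. Aguilar-Saavedra, \emph{Measure of the size of CP violation in extended models}, arXiv:hep-ph/9703461.
\bibitem{Tener} J. E. Tener, \emph{Unitary equivalence to a complex symmetric matrix: an algorithm}, arXiv:0908.2201.
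\bibitem{GPT} S. R. Garcia, D. E. Poore, J. E. Tener, \emph{Unitary equivalence to a complex symmetric matrix: low dimensions}, arXiv:1104.4960.
\bibitem{AY} H. Araki, S. Yamagami, Commun. Math. Phys. 81 (1981) 89.
\bibitem{HJ} R. A. Horn, C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Sec. 4.4.
\bibitem{HZ} G.-y. Huang, S. Zhou, Phys. Rev. D 103 (2021) 016010.
\bibitem{FX} H. Fritzsch, Z.-z. Xing, Phys. Lett. B 413 (1997) 396.
\bibitem{BSS} A. S. Bandeira, A. Singer, D. A. Spielman, SIAM J. Matrix Anal. Appl. 34 (2013) 1611.
\bibitem{Yang} M. J. S. Yang, \emph{Rephasing invariant structure of CP phase for simplified mixing matrices in Fritzsch--Xing parametrization}, arXiv:2602.14513.
\end{thebibliography}
\end{document}
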